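\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bh}{{\mathbb H}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof:\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\begin{document}
\title[Quaternionic rigidity via Stokes' formula]
{Local rigidity of quaternionic lines via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Kim and Pansu's theorem that small
deformations in $Sp(2,1)$ of a lattice of $Sp(1,1)$ stabilize a
quaternionic line. It rests on two integrations by parts. The same
argument covers uniform and non uniform lattices, and requires no
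assumption on parabolic elements.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{4-dimensional lattices}

K. Corlette's superrigidity theorem, \cite{C}, governs linear
representations of lattices of $Sp(n,1)$ for $n\geq 2$, but says
nothing about $n=1$. I. Kim and P. Pansu, \cite[Theorem 1.1]{KP},
found that some rigidity survives there, in analogy with a result of
W. Goldman and J. Millson in complex hyperbolic geometry, \cite{GM}.
They showed that a lattice $\Gamma\subset Sp(1,1)$, slightly deformed
in $Sp(2,1)$, keeps an invariant quaternionic line, provided that the
deformation preserves parabolics when $\Gamma$ is non uniform.

Deformations with an invariant line do occur, since the inclusion can
be twisted by a homomorphism to the centralizer of $Sp(1,1)$. We allow
such a twist from the start.

\begin{thm}\label{main}
Let $\Gamma\subset Sp(1,1)$ be a lattice, uniform or not. Let
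$k\geq 1$, let $\chi:\Gamma\ra Sp(k)$ be a homomorphism, and put
$$\rho_0:\Gamma\ra Sp(k+1,1),\qquad
\rho_0(\gamma)=\begin{bmatrix}\chi(\gamma)&0\\0&\gamma\end{bmatrix}.$$
Then every homomorphism $\Gamma\ra Sp(k+1,1)$ close enough to $\rho_0$
stabilizes a quaternionic line in $H^{k+1}_\bh$.
\end{thm}

The case $k=1$ contains both parts of Kim and Pansu's theorem. It also
shows that their assumption on parabolics can be removed, as they ask
at the end of section 6 of \cite{KP}.

\subsection{Comparison with earlier proofs}

As in \cite{KP}, the theorem is reduced to the vanishing of a first
cohomology group. For uniform lattices, \cite{KP} obtains this from
M.S. Raghunathan's theorem, \cite{Ra}, and so does the generalization
by K. Kannaka and T. Kobayashi, \cite{KK}. That route goes through
Hodge theory, the Weitzenb\"ock formula of Y. Matsushima and
S. Murakami, \cite{MM}, and the positivity of its zeroth order term.
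The last step can be shortened in special cases, see \cite{KKP,MP}.
In the presence of cusps one also needs square integrable
representatives, and this is where \cite{KP} uses parabolicity.
Vanishing theorems for non uniform rank one lattices go back at least
to H. Garland and Raghunathan, \cite{GR}, and we claim no priority for
the vanishing statement itself.

The proof below uses no harmonic forms, no Laplacian on forms, no
highest weights and no classification of parabolics. For a uniform
lattice, it runs as follows. A cocycle gives an equivariant map $u$
from hyperbolic 4-space to a vector space, and there is an explicit
first order operator $D$ on such maps. One integration by parts gives
$\|du\|=\|Du\|$. A second one shows that $u$ can be chosen with
$\|Du\|$ arbitrarily small. So $u$ is almost constant, and the cocycle
is a coboundary. If there are cusps, one inserts a slowly decaying
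weight in the integrals.

From analysis we quote only Stokes' formula, the Poincar\'e inequality
on a ball, and the smoothness of weak solutions of linear elliptic
systems with smooth coefficients. About lattices we use that they are
finitely generated, contain loxodromic elements and have torsion free
subgroups of finite index, and that a finite volume hyperbolic
manifold is compact outside finitely many standard cusps.

The ideas have known sources. Proposition \ref{stable} is essentially
a case of D. Stowe's theorem on stable fixed points, \cite{St}. We
prove it directly, by a rescaling like that of W. Thurston, \cite{Th}.
Formula (\ref{witten}) is the identity behind E. Witten's proof of the
positive energy theorem, \cite{Wi}, written with differential forms
in the manner of J. Nester, \cite{Ne}. Its hyperbolic version is used
by M. Min-Oo, \cite{Mi}. The cutoffs and exponential weights follow
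M. Gaffney, \cite{Ga}, and S. Agmon, \cite{Ag}.

\subsection{Plan of the paper}

The reduction to cohomology occupies section \ref{rel}, and the
vanishing theorem section \ref{van}. They are combined in section
\ref{proof}. Section \ref{three} is a remark on closed 3-manifolds.

\section{A criterion for keeping an invariant line}
\label{rel}

Keep the notation of Theorem \ref{main}. Let $V$ be the real vector
space of quaternionic $2\times k$ matrices, with the action
$$\gamma\cdot v=\gamma\, v\,\chi(\gamma)^{-1}.$$
A {\em cocycle} is a map $\tau:\Gamma\ra V$ such that
$\tau(\gamma\gamma')=\tau(\gamma)+\gamma\cdot\tau(\gamma')$. The
equality $H^1(\Gamma,V)=0$ means that every cocycle has the form
$\tau(\gamma)=v-\gamma\cdot v$, i.e. that the affine action
$v\mapsto\gamma\cdot v+\tau(\gamma)$ has a fixed point.

\begin{Prop}\label{stable}
If $H^1(\Gamma,V)=0$, every $\rho$ close enough to $\rho_0$ preserves
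a positive definite $k$-dimensional quaternionic subspace of
$\bh^{k+2}$.
\end{Prop}

\begin{pf}
Fix a loxodromic $\gamma_0\in\Gamma$. As a real linear map of $\bh^2$,
it has eigenvalues of moduli $\lambda$ and $\lambda^{-1}$, with
$\lambda>1$. Those of $\chi(\gamma_0)$ have modulus $1$. For $\rho$
near $\rho_0$, the spectral projector of $\rho(\gamma_0)$ for the
annulus $\lambda^{-1/2}<|z|<\lambda^{1/2}$ is $\bh$-linear and
continuous in $\rho$. Its image $F_\rho$ is
$\rho(\gamma_0)$-invariant and close to $F_{\rho_0}=\bh^k\oplus 0$,
hence positive definite. We claim that it is $\rho(\Gamma)$-invariant
for $\rho$ close enough to $\rho_0$.

Suppose that this fails along a sequence $\rho_n\ra\rho_0$. Choose
$g_n\ra 1$ in $GL_{k+2}\bh$ with $g_nF_{\rho_0}=F_{\rho_n}$, and write
$$g_n^{-1}\rho_n g_n=\begin{bmatrix}a_n&b_n\\c_n&d_n\end{bmatrix},
\qquad c_n:\Gamma\ra V.$$
Then $a_n(\gamma)\ra\chi(\gamma)$, $d_n(\gamma)\ra\gamma$,
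$c_n(\gamma_0)=0$, and
\begin{equation}\label{block}
c_n(\gamma\gamma')=c_n(\gamma)a_n(\gamma')+d_n(\gamma)c_n(\gamma').
\end{equation}
Let $S$ be a finite symmetric generating set, and fix any norm on $V$.
Since $F_{\rho_n}$ is not invariant,
$\epsilon_n=\max_{s\in S}|c_n(s)|$ is positive. Along a subsequence,
$c_n/\epsilon_n$ converges on $S$, and then, by (\ref{block}) and
induction on word length, on all of $\Gamma$. The limit $c$ is not
zero. By (\ref{block}), $\tau(\gamma)=c(\gamma)\chi(\gamma)^{-1}$ is a
cocycle, so $\tau(\gamma)=v-\gamma\cdot v$ for some $v\neq 0$.

Now $\tau(\gamma_0)=0$, so $\gamma_0^jv=v\chi(\gamma_0)^j$ stays
bounded as $j$ ranges over $\mathbb Z$. As $\gamma_0$ has no
eigenvalue of modulus $1$, this forces $v=0$, a contradiction.
\end{pf}

\section{Vanishing of first cohomology}
\label{van}

\begin{thm}\label{vanish}
For every lattice $\Gamma\subset Sp(1,1)$ and every homomorphism
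$\chi:\Gamma\ra Sp(k)$, one has $H^1(\Gamma,V)=0$.
\end{thm}

If a finite index subgroup fixes a point in an affine action, the
whole group has a finite orbit, and fixes its barycenter. So we assume
throughout this section that $\Gamma$ is torsion free.

\subsection{Preliminaries}

Let $J=\diag(1,-1)$, so that $Sp(1,1)=\{g:g^*Jg=J\}$. The matrices
$$A=\begin{bmatrix}t&-q\\ \bar q&-t\end{bmatrix},\qquad
t\in\br,\ q\in\bh,$$
are those for which $JA$ is Hermitian and $\mathrm{Re\,tr}\,A=0$. They
form a real 5-dimensional space on which $Sp(1,1)$ acts by
conjugation, and they satisfy $A^2=(t^2-|q|^2)I$. Thus
$$X=\{A:\ A^2=I,\ t>0\}$$
is the hyperboloid model of $H^4_\br=H^1_\bh$, with curvature $-1$ and
with its usual transitive action of $Sp(1,1)$.

Points $x\in X$ and tangent vectors are now matrices, which can be
multiplied. If $e_1,\ldots,e_4$ is a positively oriented orthonormal
basis of $T_xX$, then
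\begin{equation}\label{cliff}
x^2=1,\quad xe_i=-e_ix,\quad e_ie_j+e_je_i=-2\delta_{ij},\quad
e_1e_2e_3e_4=x.
\end{equation}
The first three relations come from polarizing the formula for $A^2$.
They show that $e_1e_2e_3e_4$ depends only on the orientation of the
basis. At $x=J$, the four tangent vectors for which $q$ runs through
the standard basis of $\bh$ have product $\pm J$. We orient $X$ so that
the sign is $+$, and the last relation holds everywhere by
homogeneity.

Equip $V$ with the $\Gamma$-invariant symmetric bilinear form
$$\langle v,v'\rangle=\mathrm{Re\,tr}(v^*Jv').$$
Left multiplications by $x$ and by tangent vectors are self-adjoint
for it. At the point $x$, we measure vectors of $V$ by
$$|v|^2=\langle v,xv\rangle .$$
This is the standard Euclidean norm at $x=J$, hence a Euclidean norm
at every $x$, and the family of these norms is $\Gamma$-invariant. By
(\ref{cliff}), multiplication by $x$ or by a unit vector $\xi\in T_xX$
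is an isometry. In particular $|\langle v,v'\rangle|\leq|v||v'|$. For
fixed $v$, the derivative of $|v|^2$ in the direction $\xi$ is
$\langle v,\xi v\rangle$, and
\begin{equation}\label{growth}
|\langle v,\xi v\rangle|\leq |v|^2 .
\end{equation}

\subsection{Two identities}

For a smooth map $u:X\ra V$, put $u_i=du(e_i)$,
$|du|^2=\sum|u_i|^2$, and
$$Du=\sum_{i=1}^4e_iu_i .$$
This Dirac type operator does not depend on the basis. It is elliptic
because $\xi^2=-1$ for unit vectors $\xi$. Note that $|Du|\leq 2|du|$.
We regard $x$ as a matrix valued function on $X$, with differential
$dx=\sum e_i\theta^i$, where $(\theta^i)$ is the dual basis.

\begin{lemma}\label{identities}
Let $u,u':X\ra V$ be smooth. The vector field
$Y=\sum\langle u,e_iu'\rangle e_i$ satisfies
\begin{equation}\label{green}
\dv Y=\langle Du,u'\rangle+\langle u,Du'\rangle+4\langle u,xu'\rangle .
\end{equation}
The 3-form
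$$\eta=\langle du\wedge x\,dx\wedge du\rangle
=\sum_{i,p,j}\langle u_i,xe_pu_j\rangle\,
\theta^i\wedge\theta^p\wedge\theta^j$$
satisfies $|\eta|\leq 4|du|^2$ and
\begin{equation}\label{witten}
d\eta=2\,(|du|^2-|Du|^2)\,\vol .
\end{equation}
\end{lemma}

\begin{pf}
The field $Y$ is dual to the 1-form $\langle u,dx\,u'\rangle$.
Geodesics have the form $x\cosh t+\xi\sinh t$, so
$\dv\mathrm{grad}\,x=4x$. Now (\ref{green}) is the Leibniz rule.

Each of the four coefficients of $\eta$ is a sum of six terms, and is
bounded by $2(|u_i||u_j|+|u_j||u_p|+|u_p||u_i|)\leq 2|du|^2$. Hence
$|\eta|\leq 4|du|^2$. Since $du$ and $dx$ are closed,
$$d\eta=-\langle du\wedge dx\wedge dx\wedge du\rangle
=-\sum\sigma\,\langle u_i,e_pe_qu_j\rangle\,\vol,$$
where the sum is over permutations $(i,j,p,q)$ of $(1,2,3,4)$, with
sign $\sigma$. By (\ref{cliff}), $\sigma e_ie_je_pe_q=x$, so
$\sigma e_pe_q=e_je_ix=e_ixe_j$. Each ordered pair $i\neq j$ occurs
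twice, therefore
$$d\eta=-2\sum_{i\neq j}\langle e_iu_i,xe_ju_j\rangle\,\vol
=-2\Big(|Du|^2-\sum_i|e_iu_i|^2\Big)\vol .$$
As $|e_iu_i|=|u_i|$, this is (\ref{witten}).
\end{pf}

\subsection{Cusps}

The oriented manifold $M=\Gamma\backslash X$ is the union of a compact
part and finitely many disjoint cusps $T\times[0,\infty)$, with metric
$dr^2+e^{-2r}ds_T^2$, where $T$ is a closed flat 3-manifold. Extend $r$
by $0$ to the compact part. It becomes a proper 1-Lipschitz function
on $M$. If $\Gamma$ is uniform, then $r=0$ and all weights below are
equal to $1$.

\begin{lemma}\label{stokes}
Let $\kappa\in\br$, and let $\omega$ be a smooth 3-form on $M$ such
that $e^{\kappa r}|\omega|$ and $e^{\kappa r}|d\omega|$ are integrable.
Then
$$\Big|\int_Me^{\kappa r}d\omega\Big|\leq
|\kappa|\int_Me^{\kappa r}|\omega| .$$
\end{lemma}

\begin{pf}
The function $w_n=e^{\kappa r}\max(0,1-r/n)$ is Lipschitz with compact
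support, so $\int w_n\,d\omega=-\int dw_n\wedge\omega$. Moreover
$|dw_n|\leq(|\kappa|+1/n)e^{\kappa r}$. Let $n\ra\infty$.
\end{pf}

Let $E=\Gamma\backslash(X\times V)$, a flat vector bundle over $M$.
For sections of $E$ and for $E$-valued 1-forms, put
$$\|\alpha\|^2=\int_Me^{-r/4}|\alpha|^2 .$$
Fix a cocycle $\tau$. Call a smooth map $u:X\ra V$ {\em equivariant}
if
$$u(\gamma(x))=\gamma\cdot u(x)+\tau(\gamma)
\qquad(\gamma\in\Gamma,\ x\in X).$$
Then $du$ descends to an $E$-valued 1-form, $Du$ to a section of $E$,
and $\eta$ to a 3-form on $M$. Adding a smooth section of $E$ to $u$
gives another equivariant map.

\begin{lemma}\label{finite}
There exists an equivariant map $u$ with $\|du\|<\infty$.
\end{lemma}

\begin{pf}
Equivariant maps are the sections of a bundle of affine spaces over
$M$, so a partition of unity provides one. Let
$\phi:[0,\infty)\ra[0,1]$ be smooth, with $\phi(r)=r$ near $0$ and
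$\phi(r)=1$ for $r\geq 1$. The map $(p,r)\mapsto(p,\phi(r))$ of the
cusps, extended by the identity, lifts to a smooth map $X\ra X$
commuting with $\Gamma$. After composing with it, $u$ is constant on
the lifts of all rays $\{p\}\times[1,\infty)$.

On the compact set $\{r=1\}$, $|du|$ is bounded. As one moves up a
ray, horizontal lengths shrink like $e^{-r}$, while by (\ref{growth})
the squared norm of a fixed vector of $V$ grows at most like $e^r$.
Hence $|du|^2\leq Ce^{2r}e^r$ in the cusps. The volume element there is
$e^{-3r}dr\,\vol_T$, and $\int_0^\infty e^{-r/4}dr<\infty$.
\end{pf}

\subsection{Two integrations by parts}

\begin{lemma}\label{coercive}
If $u$ is equivariant and $\|du\|<\infty$, then
$\|du\|^2\leq 2\|Du\|^2$.
\end{lemma}

\begin{pf}
Apply Lemma \ref{stokes} to $\eta$, with $\kappa=-1/4$. By Lemma
\ref{identities}, it gives
$2\|du\|^2-2\|Du\|^2\leq\frac14\cdot 4\|du\|^2$.
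\end{pf}

\begin{lemma}\label{dense}
The sections $Df$, where $f$ is a smooth compactly supported section
of $E$, are dense in the Hilbert space of sections $h$ with
$\|h\|<\infty$.
\end{lemma}

\begin{pf}
Let $h$ be orthogonal to all of them, and put $\psi=e^{-r/4}xh$. Then
$\int_M\langle Df,\psi\rangle=0$ for all $f$. By (\ref{green}), this
says that $D\psi+4x\psi=0$ in the sense of distributions. Since $D$ is
elliptic, $\psi$ is smooth.

Take $u=u'=\psi$ in (\ref{green}). We get a vector field $Y$ on $M$
with $\dv Y=-4|\psi|^2$, and $|Y|\leq|\psi|^2$ by (\ref{growth}). As
$\int_Me^{r/4}|\psi|^2=\|h\|^2$ is finite, Lemma \ref{stokes} applies
to $\iota_Y\vol$ with $\kappa=1/4$. It gives
$4\|h\|^2\leq\frac14\|h\|^2$, so $h=0$.
\end{pf}

\subsection{Proof of Theorem \ref{vanish}}

Take $u$ as in Lemma \ref{finite}. Then $\|Du\|<\infty$, and Lemma
\ref{dense} provides smooth compactly supported sections $f_n$ such
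that the equivariant maps $U_n=u+f_n$ satisfy $\|DU_n\|\ra 0$. By
Lemma \ref{coercive}, $\|dU_n\|\ra 0$.

Let $S$ be a finite generating set of $\Gamma$, and let $B\subset X$ be
an open ball which meets $s^{-1}(B)$ for all $s\in S$. Since $B$ is
relatively compact, $dU_n\ra 0$ in the ordinary space $L^2(B)$. By the
Poincar\'e inequality, there are constants $v_n\in V$ such that
$U_n-v_n\ra 0$ in $L^2(B)$. Averaging the equation
$\tau(s)=U_n(s(x))-s\cdot U_n(x)$ over $B\cap s^{-1}(B)$ yields
$$\tau(s)=\lim_{n\ra\infty}(v_n-s\cdot v_n)\qquad(s\in S).$$
The linear map $V\ra V^S$, $v\mapsto(v-s\cdot v)_{s\in S}$, has closed
image, since $V$ is finite dimensional. So there is a $v$ with
$\tau(s)=v-s\cdot v$ for all $s\in S$. This point is fixed by the
affine action of the generators, hence of $\Gamma$.
\hfill\rule{.08in}{.08in}

\section{Proof of Theorem \ref{main}}
\label{proof}

By Theorem \ref{vanish} and Proposition \ref{stable}, every
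$\rho:\Gamma\ra Sp(k+1,1)$ close enough to $\rho_0$ preserves a
positive definite quaternionic subspace of dimension $k$. It also
preserves the orthogonal complement, which has signature $(1,1)$. The
negative lines in this complement form a $\rho(\Gamma)$-invariant
quaternionic line of $H^{k+1}_\bh$.
\hfill\rule{.08in}{.08in}

\section{A remark on 3-dimensional lattices}
\label{three}

The argument also recovers the uniform case of \cite[Theorem 1.2]{KP},
where $\Gamma$ is a uniform lattice of $Spin(3,1)^0\subset Sp(1,1)$.
This subgroup preserves a totally geodesic hyperplane of $X$, whose
unit normal $e_4$ is a constant invariant matrix. Work on that
hyperplane, with $Du=\sum_{i\leq3}e_iu_i$. Formula (\ref{green}) holds
with $3$ in place of $4$, and the computation of (\ref{witten}) gives
$$d\langle du\wedge xe_4\,du\rangle=(|Du|^2-|du|^2)\,\vol .$$
Stokes' formula on the closed quotient then yields Lemmas
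\ref{coercive} and \ref{dense}, and the remaining steps are unchanged.

\end{document}
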